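# Splitting off an unknotted projective plane without Kirby calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auckly and Sadykov proved that a G-inessential non-orientable surface with a geometric dual G splits off an unknotted projective plane. We give a two-step proof. The fact that π₁(ℝP²) = ℤ/2 puts a Möbius band in standard position, and Norman's trick then moves its standard spanning disc off the rest of the surface. The sign of the summand can be prescribed. The same construction gives a short proof of their non-orientable light bulb theorem in simply connected manifolds. For other fundamental groups that theorem is false as stated, and we give counterexamples and prove a corrected version.

## 1. Introduction

Everything is smooth, and corners are rounded. Let X be a connected oriented 4-manifold, not necessarily closed, and let S be a closed connected surface embedded in its interior.

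A *geometric dual* of S is an embedded sphere G with trivial normal bundle that meets S transversely in one point. The surface is *G-inessential* if π₁(S∖G) → π₁(X∖G) is trivial.

Take an unknotted band with one half twist in S³ = ∂B⁴ and push its interior into B⁴. Capping this pair off with the trivial pair (B⁴, B²) gives an *unknotted projective plane* in S⁴. The two directions of the twist give mirror images P₊ and P₋, with normal Euler numbers e(P±) = ∓2.

The main theorem of Auckly and Sadykov is the following.

**Splitting theorem** [AS, Theorem 1]. *Let S be non-orientable and G-inessential for a geometric dual G, and let P² be a projective plane summand of S. Then (X,S) ≅ (X,S′) # (S⁴,P²), with P² unknotted and S′ still G-inessential for the dual G.*

We prove a slightly stronger statement.

**Theorem A.** *Let S have a geometric dual G, and let α ⊂ S∖G be a one-sided simple closed curve that is null-homotopic in X∖G. Then, for either choice of sign,*

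$$(X,S)\cong (X,S')\mathbin{\#}(S^4,P_\pm).$$

*The summand is cut off by a ball in X∖G that meets S in a Möbius band with core α. The surface S′ equals S outside this ball, has G as a geometric dual, and is G-inessential if S is.*

To recover the splitting theorem, let α be the core of the given summand, moved off the point S∩G.

### Comparison with the earlier proof

The only earlier proof I know is in [AS, §3]. It starts with an immersed disc bounded by α, embeds it by finger moves, and tubes it off S. Relative to this disc, the Möbius band has an uncontrolled odd number of half twists (compare [B, §2]). The work lies in reducing this number to ±1.

To do so, Auckly and Sadykov draw a Kirby diagram of a neighbourhood of S, G and the disc. They twist a 1-handle to correct a parity and slide a 2-handle to correct its framing. They then use G again to undo the linking that these moves create.

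We reverse the order and standardize the band first. The disc then arrives embedded and correctly framed, so there are no finger moves, handle diagrams, twisting numbers or parity cases. We use only general position, tubular neighbourhoods and isotopy extension [H], together with Norman's trick [N], which is spelled out below. These tools are classical, and our Step 1 does the job usually given to boundary twisting [FQ, §1.3].

The whole proof is in §2. The free choice of sign is a by-product; [AS, §4] shows a change of sign in one example, using a ℂP² summand.

### The light bulb theorem

The principal application of the splitting theorem is [AS, Theorem 2]. It assumes that π₁X has no 2-torsion. It asserts that homotopic G-inessential surfaces which agree near G and have equal normal Euler numbers are isotopic fixing G. For orientable surfaces this is due to Gabai [G, Theorem 9.7].

Section 3 treats the non-orientable case. We prove the assertion when X is simply connected and show that it fails when π₁X ≠ 1. Theorem B gives the missing necessary and sufficient condition. The proof uses Gabai's theorem only for spheres, and needs neither immersion theory nor Whitney moves. Nothing in §3 is needed for Theorem A.

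## 2. Proof of Theorem A

**The model.** In ℂ², with coordinates (z,w), put

$$\Delta=\{|z|\le 1,\ w=0\},\qquad c=\partial\Delta,\qquad B_\varepsilon=\{|z|\le 1+\varepsilon,\ |w|\le\varepsilon\},$$

$$M=\{(u^2,ru): |u|=1,\ r\in\mathbb R\}.$$

Then M is an open Möbius band with core c, and M∩Δ = c.

Multiplying z by a factor that grows from 1 to 1+ε pushes $M\cap B_\varepsilon$ into the sphere $\partial B_\varepsilon$, keeping its boundary in that sphere. The result is an unknotted band with one half twist, since w makes a half turn while z makes a full turn. So $(B_\varepsilon,M\cap B_\varepsilon)$ caps off to an unknotted projective plane. The two orientations of the ball give P₊ and P₋.

We seek an embedding $\Psi:B_\varepsilon\to X\setminus G$, of prescribed orientation, with

$$\Psi(c)=\alpha,\qquad \Psi^{-1}(S)=M\cap B_\varepsilon. \tag{1}$$

**Step 1: make S standard near α.** Homotopic embedded circles in a 4-manifold are isotopic, by general position. So α is isotopic in X∖G to a round circle in a chart. Isotopy extension gives an embedding Φ: ℂ² → X∖G with Φ(c) = α. Composing with $(z,w)\mapsto(z,\bar w)$ if necessary, we give Φ the prescribed orientation.

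Each of the surfaces M and Φ⁻¹(S) is, in a suitable tubular neighbourhood of c, a line subbundle of the normal bundle c×ℝ³. Such a subbundle is a loop c → ℝP². Both loops are nontrivial, because c is one-sided in both surfaces. Since π₁(ℝP²) = ℤ/2, they are homotopic.

The homotopy lifts to a path of maps c → SO(3) that starts at the identity and rotates one subbundle onto the other. By uniqueness of tubular neighbourhoods and isotopy extension, we may therefore isotope Φ, fixing it on c, until

$$\Phi^{-1}(S)=M\quad\text{near }c. \tag{2}$$

**Step 2: tube the disc off S.** Let E = Φ(Δ). By (2), the interior of E misses S near α. After a perturbation of Φ away from c, it meets S transversely in finitely many points p₁,…,pₙ.

Take disjoint parallel copies G₁,…,Gₙ of G that miss E and G. Since α is one-sided, S∖α is connected. So there are disjoint arcs in S∖(α∪G) joining each pⱼ to the point Gⱼ∩S. For each j, remove small discs from E and Gⱼ at the two ends of the arc. Join the resulting boundary circles by the tube of normal circles to S along the arc. This is Norman's trick. It produces an embedded disc D ⊂ X∖G that equals E near α and satisfies D∩S = α.

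The normal framing of E given by Φ restricts to a framing of D near α. The obstruction to extending it over D is the relative self-intersection number of D. For E this number is zero. Homologically D = E + mG for some integer m, so for D it is

$$2m\,E\cdot G+m^2\,G\cdot G=0.$$

Extend the framing and exponentiate it, using a metric for which Φ is an isometry near c. This gives an embedding Ψ of a neighbourhood of Δ into X∖G, with Ψ(Δ) = D and Ψ = Φ near c. The sets Ψ⁻¹(S) and M agree near c by (2), and both miss the rest of Δ. Hence (1) holds for small ε.

Replacing the Möbius band in $\Psi(B_\varepsilon)$ by a trivial disc gives S′ and the required splitting. The ball misses G, so G is a geometric dual of S′. Every loop in S′∖G can be pushed off the new disc into S∖G, so S′ is G-inessential if S is. ∎

**Remark 1.** We may start from any embedded disc in X∖G bounded by α, by choosing the initial Φ to carry Δ onto it. The final disc D = Ψ(Δ) is obtained from it by an isotopy fixing α, followed by tubing into copies of G.

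## 3. The non-orientable light bulb theorem

### 3.1 Statement

A *G-isotopy* is an ambient isotopy that fixes G pointwise. Write π = π₁X and P = P₊. We use one deep result.

**Gabai's theorem** [G, Theorem 1.2]. *Suppose π has no element of order 2. If two homotopic embedded spheres in X have a common geometric dual G and coincide near G, then they are G-isotopic.*

The disc N = {(w²,w) : |w| ≤ 1} is a graph, hence a trivial disc in B₁. It has the same boundary as M∩B₁. For a surface F with dual G, we form F # P as follows. Identify a small ball pair in (X∖G, F∖G) with (B₁,N), using the orientation that gives P, and replace N by M∩B₁.

By uniqueness of tubular neighbourhoods, the G-isotopy class of the result depends only on that of F and possibly on a local orientation of F. The latter does not matter: complex conjugation preserves M and the oriented ball B₁, and carries N to itself reversing orientation. So F # P is well defined on G-isotopy classes.

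Let S be non-orientable and G-inessential, with k cross-caps. Applying Theorem A k times shows that S is G-isotopic to R # kP for some embedded sphere R that coincides with S near G. Call any such R a *base sphere* for S. Note that e(R) = e(S) + 2k.

From now on, **all homology classes and intersection numbers are taken in the universal cover** $\tilde X$. Fix an oriented lift of G. Each G-inessential surface dual to G has a unique lift meeting it. We use the same letter for a surface and this lift, and write gF for the translate of F by g ∈ π. Spheres R dual to G are oriented so that R·G = 1. Then R·R = e(R), G·G = 0, and

$$R\cdot gG=R\cdot gR=G\cdot gG=0\qquad(g\ne1). \tag{3}$$

**Theorem B.** *Suppose π has no element of order 2. Let S₀ and S₁ be homotopic, non-orientable, G-inessential surfaces with common geometric dual G. Suppose that they coincide near G and that e(S₀) = e(S₁). Let R₀ and R₁ be any base spheres for them. The following are equivalent.*

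*(i) S₀ and S₁ are G-isotopic.*

*(ii) S₀ and S₁ are ambiently isotopic.*

*(iii) R₁·gR₀ ≡ 0 (mod 4) for every g ≠ 1 in π.*

When X is simply connected, (iii) is vacuous. This is the only case used in the "one is enough" theorem [AS, Theorem 4].

Clearly (i) implies (ii). For the other implications we may assume Sᵢ = Rᵢ # kP. Then Sᵢ and Rᵢ differ only inside disjoint balls, so they are homologous mod 2.

### 3.2 Proof that (ii) implies (iii)

Lift an ambient isotopy carrying S₁ to S₀, and let φ be its final map. It commutes with π and acts trivially on homology. It carries the lift S₁ to some translate hS₀. Intersecting with G mod 2 shows that h = 1.

Put $W=\tilde X\setminus\bigcup_{g\ne1}gS_0$. Each of the spheres R₀ and φ(R₁) differs from S₀ only inside balls contained in W. So they are homologous mod 2 in W. Hence φ(R₁) − R₀ = 2a for some a ∈ H₂(W;ℤ).

For g ≠ 1 we have a·gR₀ ≡ a·gS₀ ≡ 0 (mod 2). By (3), R₁·gR₀ = 2a·gR₀, which is divisible by 4. ∎

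### 3.3 Proof that (iii) implies (i)

Put S = R₀ # P. It suffices to find a base sphere R′ for S that is homologous to R₁. Indeed, R′ is then homotopic to R₁ by the Hurewicz theorem, and G-isotopic to it by Gabai's theorem. So R₀ # P and R₁ # P are G-isotopic, and adding k−1 more copies of P gives (i).

Let α be the core of the Möbius band in S, and let D₀ be the image of Δ. Cutting S along α gives a disc C, which we orient so that C·G = 1. Orient α so that ∂C = 2α. Discs bounded by α are oriented accordingly, and are lifted with boundary on the chosen lift of S.

If a splitting along α has disc D = Ψ(Δ), its base sphere has class C − 2D, because these two cycles agree outside a ball. In particular R₀ = C − 2D₀.

A *spanning disc* is a generically immersed disc E in X∖G with boundary α and interior disjoint from α. For g ≠ 1 put

$$x_g(E)=E\cdot gC.$$

This is defined because the boundary of each chain misses the other chain. It is unchanged by homotopies of E, relative to α, that keep its interior off α. Only finitely many of these numbers are nonzero.

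**Lemma 2.** *Suppose a double point of E, of sign σ, lifts to a crossing p of the lifts E and gE. The double point can be removed, without creating others, by a homotopy in X∖G relative to α. If g ≠ 1, this can be done so that $x_g$ changes by −2σ and no other $x_h$ changes.*

*Proof.* Push the sheet of E at p along an arc in gE, avoiding the other double points, and over the edge gα. Do this equivariantly. It is the usual finger move off the boundary, and it removes the double point.

The chain E changes by the boundary Σ of the 3-ball swept out. As Σ is null-homologous and h(C−2E) is a cycle, we have Σ·hC = 2Σ·hE. If g ≠ 1, then Σ meets the translates hE with h ≠ 1 only at p. There h = g and the sign is −σ. ∎

**Step 1: a disc in the right class.** Lifting the given homotopy shows that S₁ is homologous mod 2 to some hS₀. Intersecting with G gives h = 1. Hence R₁ = R₀ − 2a for some $a\in H_2(\tilde X)=\pi_2X$. By (3), a·gG = 0 for all g. By (iii), a·gR₀ is even for all g ≠ 1.

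Represent a by an immersed sphere. Remove its intersections with G by tubing along G into perturbed copies of R₀. This changes its class by $-\sum_g(a\cdot gG)\,gR_0=0$.

Tube D₀ to this sphere in X∖G, put the result in general position, and remove its double points by Lemma 2. We obtain an embedded spanning disc E with E − D₀ = a. Thus

$$C-2E=R_1. \tag{4}$$

For g ≠ 1 the disc D₀ misses gS, so

$$x_g(E)\equiv a\cdot gS\equiv a\cdot gR_0\equiv0\pmod 2. \tag{5}$$

**Step 2: the resulting base sphere.** Let E be any embedded spanning disc satisfying (4). Split off P starting from E, as in Remark 1. Let D be the final disc and R′ the base sphere.

Tubing gives $D=E-\sum_g y_g\,gG$ for some integers $y_g$. For g ≠ 1 the disc D misses gC, and therefore $y_g=x_g(E)$. By (4),

$$R'=C-2D=R_1+2\sum_g y_g\,gG.$$

Using (3), we get

$$R'\cdot gR'=R_1\cdot gR_1+2(y_g+y_{g^{-1}}).$$

The two intersection numbers here are equal. For g ≠ 1 both vanish, and for g = 1 we have e(R′) = e(R₀) = e(R₁). So $y_{g^{-1}}=-y_g$, and in particular y₁ = 0. We conclude that

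$$R'=R_1+2\sum_{g\ne1}x_g(E)\,gG,\qquad x_{g^{-1}}(E)=-x_g(E). \tag{6}$$

**Step 3: removing the error term.** Start with the disc E from Step 1, and suppose $x_g(E)>0$ for some g. Then g ≠ g⁻¹ by (6).

Perform a finger move of E through itself along an arc that represents g and misses α∪G. This creates two double points of opposite signs and changes no $x_h$. Each double point lifts both to a point of E∩gE and to a point of E∩g⁻¹E.

Apply Lemma 2 to the positive point using g, and to the negative point using g⁻¹. The new disc is embedded and still satisfies (4). The number $x_g$ has fallen by 2, the number $x_{g^{-1}}$ has risen by 2, and the others are unchanged.

By (5) and (6), finitely many such moves make every $x_g$ zero. Then (6) gives R′ = R₁ in homology, as required. ∎

### 3.4 Condition (iii) cannot be omitted

**Proposition C.** *Suppose π is nontrivial and has no element of order 2. Let R₀ ⊂ X be an embedded sphere with geometric dual G. For every k ≥ 1 there is a surface S₁ such that S₀ = R₀ # kP and S₁ satisfy the hypotheses of Theorem B but are not ambiently isotopic.*

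For example, take X = (S²×S²) # (S¹×S³), with R₀ and G the two factors of S²×S². These pairs are counterexamples to [AS, Theorem 2] as stated.

*Proof.* Choose g ≠ 1, so that g ≠ g⁻¹. We use a construction of Kosanović and Teichner [KT, §1.2]; see also [ST].

A finger move on R₀ along g creates two double points of opposite signs. Remove them by Norman's trick, regarding the negative one as a point of R₀∩gR₀ and the positive one as a point of R₀∩g⁻¹R₀. In the cover, the tubes run along gR₀ and g⁻¹R₀ respectively, so the class of the sphere changes by gG − g⁻¹G.

Doing this twice gives an embedded sphere R₁ that coincides with R₀ near G and has class

$$R_1=R_0+2(gG-g^{-1}G).$$

Put S₁ = R₁ # kP. Both S₀ and S₁ are G-inessential, and they coincide near G. Their normal Euler numbers agree by (3).

By obstruction theory, maps from a closed connected non-orientable surface F to the simply connected space $\tilde X$ are classified by

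$$H^2(F;\pi_2\tilde X)\cong H_2(\tilde X;\mathbb Z/2),$$

that is, by the mod 2 class they carry. So S₀ and S₁ are homotopic. But R₁·gR₀ = 2, so by §3.2 they are not isotopic. ∎

**Remark 3.** The gap in [AS] is in the last paragraph of the proof of its Lemma 12. There the quantity $S_t^1\cdot D_0^\tau+\tfrac12 S_t^1\cdot S_t^\tau$ is asserted to be invariant under the moves of a regular homotopy. If τ² ≠ 1, pushing a point of $S_t^1\cap S_t^\tau$ across $\partial D_0^1$ changes the second term but not the first. The splitting theorem is unaffected.
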